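\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wmod}{\mathcal{W}_{\mathrm{mod}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eff}{\mathrm{eff}}
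\newcommand{\Ztwo}{\mathbb{Z}/2}

\title[Modular representatives of Witt classes]{Modular representatives of Witt classes of braided finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-degenerate braided finite tensor category in
characteristic zero is Witt equivalent to a modular tensor category. The latter
is obtained by gauging the symmetry of order two defined by the double dual
functor and the Radford isomorphism. For fusion categories, we show that the
Witt group of modular categories is an extension of the Witt group of Davydov,
M\"uger, Nikshych and Ostrik by a cyclic group of order four. As an application,
the central charge of pseudo-unitary Witt classes extends canonically to the
whole Witt group.
\end{abstract}

\maketitle

\section{Introduction}

A braided finite tensor category is \emph{non-degenerate} if the only objects
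having trivial double braiding with every object are the direct sums of copies
of the unit. A \emph{modular tensor category} is such a category together with a
ribbon structure \cite{KL01,Shi19}. Two non-degenerate categories are \emph{Witt
equivalent} if they become equivalent after multiplication by Drinfeld centers.
In the semisimple case the Witt classes form the group $\W$ of Davydov, M\"uger,
Nikshych and Ostrik \cite{DMNO13}; see \cite{SY24} for the general case.

The central charge and the invariants of oriented $3$-manifolds require a ribbon
structure. This leads to a second Witt group $\Wmod$, formed by modular fusion
categories modulo the centers of spherical fusion categories
\cite[Section 8]{Mug12}, and to a forgetful homomorphism
\begin{equation}\label{eq:forget}
  \Wmod \longrightarrow \W .
\end{equation}
Which Witt classes contain a modular category, and how much information does
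\eqref{eq:forget} lose? In this paper we answer both questions. \emph{Every Witt
class contains a modular tensor category}, with or without semisimplicity
(Theorem~\ref{thm:main}), and \emph{the kernel of \eqref{eq:forget} is cyclic of
order four} (Theorem~\ref{thm:exact}).

The difficulty in the first question is that a given representative may have no
ribbon structure. Non-semisimple examples go back to Kauffman and Radford
\cite{KR93}. For non-degenerate braided fusion categories the existence of a
ribbon structure is an open problem (see \cite{EJP19}, and \cite{LR26} for recent
related work), and we do not decide it here. The first question was known to
have a positive answer for pseudo-unitary classes, by
\cite[Proposition 8.23]{ENO05}, and hence for products of their Galois
conjugates. The general constructions in the literature do not go further. The
ribbon extension of Reshetikhin and Turaev \cite{RT90} and the sphericalization
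of \cite{ENO05} destroy non-degeneracy. The results on local modules
\cite{KO02,SY24} and on pivotal graded extensions \cite{CJN25} start from a
category that is already ribbon or pivotal. As stressed in \cite{EJP19,GJ19},
the theory of gauging does not by itself provide a ribbon structure.

Our starting point is the idea of Shimizu \cite{Shi17b} that a ribbon structure
is a square root of the Radford isomorphism of \cite{ENO04}. He used it to
classify the ribbon structures of a Drinfeld center. For a non-degenerate
category $\B$, the Radford isomorphism turns the double dual functor into an
action of $\Ztwo$, and a square root is a trivialization of this action. We
gauge the action instead of trying to trivialize it. Gauging preserves the Witt
class, and the untwisted half of the gauged category carries a tautological
square root. The main work is to extend this square root to the twisted half.
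Two signs could obstruct the extension. We eliminate the first by means of the
crossed braiding, and the second by means of a Gauss sum.

Our answer to the second question rests on a criterion of independent interest:
a modular fusion category is ribbon equivalent to the center of a spherical
fusion category if and only if its class in $\W$ is trivial and its
multiplicative central charge is $1$ (Theorem~\ref{thm:centers}). Combining the
two answers, we extend the central charge homomorphism of \cite{DMNO13} from the
pseudo-unitary classes to all of $\W$ (Corollary~\ref{cor:charge}). Central
charges in the absence of a chosen ribbon structure are also discussed, in terms
of tangential structures of field theories, by Freed, Scheimbauer and Teleman
\cite{FST26}. We do not use their methods.

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes conventions and states the results that we quote.
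In Section~\ref{sec:roots} we attach to a non-degenerate category $\B$ the ribbon
category $\tB$ of square roots of its Radford isomorphism. We then embed $\tB$
as the even part of a non-degenerate category $\M=\M_0\oplus\M_1$ which is Witt
equivalent to $\B$.

Section~\ref{sec:gauss} concerns a linear form on the natural endomorphisms of
the identity functor of a non-degenerate category. It plays the role of the
Gauss sum. We show that it has two symmetries and that it does not vanish on any
balancing.

In Section~\ref{sec:main} we prove that the ribbon structure of $\tB$ extends to
$\M$. The applications to fusion categories occupy the last two subsections.
Appendix~\ref{sec:appendix} contains a computation with integrals that is needed
in Section~\ref{sec:gauss}.

\section{Preliminaries: Braided categories and their extensions}
\label{sec:prelim}

\subsection{Finite tensor categories}

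The base field $\Bbbk$ is algebraically closed of characteristic zero. Our
terminology follows \cite{EGNO15}. As in \cite{Shi17b}, we take monoidal
categories and their duality functors to be strict. The left dual $X^*$ comes
with $\ev_X\colon X^*\otimes X\to\one$ and $\coev_X\colon\one\to X\otimes X^*$,
and ${}^*(-)$ is inverse to $(-)^*$. In a finite tensor category, tensoring with
a non-zero object is exact and faithful.

\begin{lemma}\label{lem:cancel}
Let $X$, $Y$, $Z$ be objects of a finite tensor category with $X,Z\neq0$. If
$f\in\End(X\otimes Y)$ and $g\in\End(Y\otimes Z)$ satisfy
$f\otimes\id_Z=\id_X\otimes g$, then $f=\id_X\otimes h$ and $g=h\otimes\id_Z$
for some $h\in\End(Y)$. In particular, if $Y=\one$, then $f$ and $g$ are
multiplication by the same scalar.
\end{lemma}

\begin{proof}
The morphism $\coev_Z$ is monic. Let $q$ be its cokernel, and put
$g'=(g\otimes\id_{Z^*})(\id_Y\otimes\coev_Z)$. The hypothesis gives
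$\id_X\otimes g'=f\otimes\coev_Z$. Hence $(\id_Y\otimes q)g'=0$ by faithfulness.
By exactness, $g'=h\otimes\coev_Z$ for some $h\in\End(Y)$. This means that
$g=h\otimes\id_Z$, and faithfulness then gives $f=\id_X\otimes h$.
\end{proof}

The next lemma is part of the invertibility of the components of a graded
category \cite[Theorem 6.1]{ENO10}. We include a proof that does not use
semisimplicity.

\begin{lemma}\label{lem:module}
Let $\M=\M_0\oplus\M_1$ be a $\Ztwo$-graded finite tensor category with
$\M_1\neq0$. Every $\Bbbk$-linear exact left $\M_0$-module functor
$\Phi\colon\M_1\to\M_1$ is isomorphic, as a module functor, to $(-)\otimes a$
for some $a\in\M_0$.
\end{lemma}

\begin{proof}
Choose $0\ne V\in\M_1$ and put $E=V^*\otimes V$. The epimorphism
$\ev_V\colon E\to\one$ is the cokernel of
$d=\ev_V\otimes\id_E-\id_E\otimes\ev_V$. So $\Phi(Y)$ is the cokernel of
$\Phi(\id_Y\otimes d)$ for every $Y\in\M_1$. The module structure of $\Phi$
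gives isomorphisms
\[
  \Phi(Y\otimes E)\cong Y\otimes V^*\otimes\Phi(V),\qquad
  \Phi(Y\otimes E\otimes E)\cong Y\otimes E\otimes V^*\otimes\Phi(V)
\]
of left $\M_0$-module functors of $Y$. They carry $\Phi(\id_Y\otimes d)$ to
$\id_Y\otimes d'$, where
\[
  d'=\ev_V\otimes\id_{V^*\otimes\Phi(V)}-\id_{V^*}\otimes\Phi(\id_V\otimes\ev_V)
\]
and $\Phi(V\otimes E)$ is identified with $V\otimes V^*\otimes\Phi(V)$. We take
for $a$ the cokernel of $d'$.
\end{proof}

\subsection{Balancings and ribbon structures}

Let $\B$ be a braided finite tensor category with braiding $\sigma$. We write
$m_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$ for the double braiding. The hexagon axioms
imply
\begin{gather}
  (m_{X,Y}\otimes\id_Z)\,m_{X\otimes Y,Z}
   =(\id_X\otimes m_{Y,Z})\,m_{X,Y\otimes Z},\label{eq:full}\\
  m_{X,Y\otimes Z}
   =(\sigma_{Y,X}\otimes\id_Z)(\id_Y\otimes m_{X,Z})(\sigma_{X,Y}\otimes\id_Z).
   \label{eq:hex}
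\end{gather}
A \emph{balancing} is a natural automorphism $\theta$ of $\id_\B$ such that
$\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)m_{X,Y}$. For $f\in\End(\id_\B)$
we define $f^!\in\End(\id_\B)$ by $f^!_X={}^*(f_{X^*})$. If $\theta$ is a
balancing, then so is $\theta^!$. A \emph{ribbon structure} is a balancing with
$\theta^!=\theta$.

Let $u_X\colon X\to X^{**}$ be the Drinfeld isomorphism, and put
\[
  \delta_X=u_X^{**}\circ(u_{{}^*X}^{\,*})^{-1}\colon X\to X^{****}.
\]
This is a monoidal natural isomorphism, and it satisfies
$\delta_{X^{**}}=\delta_X^{**}$. If $\B$ is unimodular, it is the Radford
isomorphism of $\B$ \cite[Theorem 8.10.7]{EGNO15}.

\begin{lemma}[{\cite[Lemma 5.2]{Shi17b}}]\label{lem:shimizu}
A natural endomorphism $\theta$ of $\id_\B$ is a ribbon structure if and only if
$j=u\theta$ is a pivotal structure with $j_X^{**}\circ j_X^{}=\delta_X$ for all
$X\in\B$.
\end{lemma}

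\subsection{Non-degeneracy and Witt equivalence}

We denote by $\overline{\B}$ the category $\B$ with the inverse braiding. By
\cite{Shi19}, the following conditions are equivalent:
\begin{enumerate}
\item $\B$ is non-degenerate;
\item the canonical functor $\B\boxtimes\overline{\B}\to\Z(\B)$ is an
  equivalence;
\item the canonical pairing on the coend $\int^{X\in\B}X^*\otimes X$ is
  non-degenerate.
\end{enumerate}
Such a category is unimodular \cite[Proposition 8.10.10]{EGNO15}.

Non-degenerate categories $\B_1$ and $\B_2$ are \emph{Witt equivalent} if there
is a braided equivalence $\B_1\boxtimes\Z(\C_1)\simeq\B_2\boxtimes\Z(\C_2)$ for
some finite tensor categories $\C_1$ and $\C_2$. By (2), this holds whenever
$\B_1\boxtimes\overline{\B_2}$ is a Drinfeld center. In the definition of $\W$,
all four categories are fusion categories.

\subsection{Crossed extensions}

We use the following existence theorem. It is proved in
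\cite[Theorem 7.12 and Section 8]{ENO10} for fusion categories. The underlying
theory is extended to finite tensor categories in \cite{DN13,DN21}.

\begin{theorem}\label{thm:ENO}
Let a finite group $G$ with $H^4(G,\Bbbk^\times)=0$ act on a non-degenerate
braided finite tensor category $\B$ by braided autoequivalences. Then there is a
faithfully graded braided $G$-crossed finite tensor category $\D$ whose neutral
component is $\B$ with the given action. If $\B$ is a fusion category, then so
is $\D$.
\end{theorem}

Indeed, non-degeneracy identifies the categorical group of braided
autoequivalences of $\B$ with its Picard categorical group. The only obstruction
to constructing $\D$ from the resulting monoidal functor lies in
$H^4(G,\Bbbk^\times)$. We need only $G=\Ztwo$, for which this group vanishes.

\section{Adjoining a square root of the Radford isomorphism}
\label{sec:roots}

In this section $\B$ is a non-degenerate braided finite tensor category.

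\subsection{The category of square roots}

The functor $T=(-)^{**}$ is a braided autoequivalence of $\B$, and
$\delta\colon\id_\B\to T^2$ is a monoidal isomorphism with $T\delta=\delta T$.
Thus $(T,\delta)$ is an action of $\Ztwo$ on $\B$ by braided autoequivalences.

\begin{definition}
We denote the equivariantization of this action by $\tB$. Its objects are the
pairs $(X,j)$, where $X\in\B$ and $j\colon X\to X^{**}$ satisfies
$j^{**}\circ j=\delta_X$. We put $e=(\one,-\id_\one)$.
\end{definition}

This is a categorical form of the construction in \cite{RT90}; compare
\cite[Remark 3.1]{ENO05}.

\begin{lemma}\label{lem:tilde}
The formula $\theta_{(X,j)}=u_X^{-1}j$ defines a ribbon structure on $\tB$ with
$\theta_e=-\id_e$. The objects of $\tB$ that have trivial double braiding with
all of $\tB$ are the direct sums of copies of $\one$ and $e$.
\end{lemma}

\begin{proof}
The left dual of $(X,j)$ is $(X^*,(j^*)^{-1})$, with the evaluation and
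coevaluation of $X$. Hence the double dual of $(X,j)$ is $(X^{**},j^{**})$, and
$j$ is a morphism $(X,j)\to(X,j)^{**}$. These morphisms are natural and
monoidal, by the definition of the morphisms and the tensor product of $\tB$.
So they form a pivotal structure. The morphisms $u$ and $\delta$ of $\tB$ are
those of $\B$, and therefore Lemma~\ref{lem:shimizu} gives the first assertion.

Every $Y\in\B$ is a direct summand of $Y\oplus Y^{**}$, which underlies an
object of $\tB$. Hence, if $(X,j)$ has trivial double braiding with $\tB$, then
$X$ has trivial double braiding with $\B$. So $X$ is a direct sum of copies of
$\one$, and $j$ is an involution of it. The converse is clear.
\end{proof}

\subsection{The gauged category}\label{subsec:gauged}

Let $\D=\D_0\oplus\D_1$ be a crossed extension of $\D_0=\B$ provided by
Theorem~\ref{thm:ENO} for the above action. We keep the letter $T$ for the
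action of the generator on $\D$. The crossed braiding is a natural isomorphism
\[
  c_{X,Y}\colon X\otimes Y\to T^i(Y)\otimes X\qquad(X\in\D_i,\ Y\in\D,\ i=0,1).
\]
Let $\M$ be the equivariantization of $\D$. We denote an object of $\M$ and its
underlying object of $\D$ by the same letter $Y$, and its equivariant structure
by $j_Y\colon Y\to T(Y)$. Then $\M=\M_0\oplus\M_1$ is a graded finite tensor
category with
\[
  \M_0=\tB,\qquad \M_1\ne0,\qquad \FPdim(\M)=4\,\FPdim(\B).
\]
It is braided, with $\sigma_{X,Y}=c_{X,Y}$ for $X\in\M_0$ and
$\sigma_{X,Y}=(j_Y^{-1}\otimes\id_X)c_{X,Y}$ for $X\in\M_1$. In particular,
\begin{equation}\label{eq:e}
  m_{X,e}=(-1)^i\,\id_{X\otimes e}\qquad(X\in\M_i).
\end{equation}

Let $Y\in\M$, and let $h$ be an endomorphism of $Y$ in $\D$. We say that $h$ has
\emph{parity} $p\in\{0,1\}$ if $j_Yh=(-1)^pT(h)j_Y$. Equivalently, $h$ is a
morphism $Y\to Y\otimes e^{\otimes p}$ in $\M$. For such an $h$, for $X\in\M_i$,
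and for any endomorphism $f$ of $X$ in $\D$, the naturality of $c$ gives
\begin{equation}\label{eq:parity}
  \sigma_{X,Y}(f\otimes h)=(-1)^{ip}(h\otimes f)\,\sigma_{X,Y}.
\end{equation}

\begin{lemma}\label{lem:witt}
The category $\M$ is non-degenerate and Witt equivalent to $\B$.
\end{lemma}

\begin{proof}
An object having trivial double braiding with all of $\M$ lies in $\M_0$ by
\eqref{eq:e}. It is a direct sum of copies of $\one$ and $e$ by
Lemma~\ref{lem:tilde}. Since $\M_1\neq0$, \eqref{eq:e} shows that $e$ does not
occur. So $\M$ is non-degenerate.

Let $A=\one\oplus e$ be the commutative algebra of functions on $\Ztwo$. By
de-equivariantization \cite[Section 4]{DGNO10}, the category $\M_A$ of
$A$-modules is a finite tensor category equivalent to $\D$. By \eqref{eq:e}, the
local modules are those lying in $\M_0$, so $\M_A^\loc\simeq\B$. Schauenburg's
theorem \cite[Corollary 4.5]{Sch01} identifies $\Z(\M_A)$ with the category of
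local $A$-modules in $\Z(\M)\simeq\M\boxtimes\overline{\M}$. Placing $A$ in the
second factor, we find that $\M\boxtimes\overline{\B}$ is a Drinfeld center.
\end{proof}

\section{Gauss sums of balancings}
\label{sec:gauss}

In this section $\M$ may be any non-degenerate braided finite tensor category.
We do not assume that it is ribbon.

\subsection{The coend and its integral}

Let $L=\int^{X\in\M}X^*\otimes X$, with universal dinatural transformation
$i_X\colon X^*\otimes X\to L$. This is a Hopf algebra in $\M$ \cite{KL01}. Its
multiplication $\nabla$, counit $\varepsilon$ and antipode $S$ satisfy
\[
  \nabla(i_X\otimes i_Y)=i_{X\otimes Y}(\sigma_{X^*\otimes X,Y^*}\otimes\id_Y),
  \qquad \varepsilon\, i_X=\ev_X,\qquad S\,i_X=i_{X^*}s_X .
\]
Here $s_X\colon X^*\otimes X\to X^{**}\otimes X^*$ is a crossing followed by a
Drinfeld isomorphism on $X$. We use only two of its properties:
\begin{equation}\label{eq:s}
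  \ev_{X^*}s_X=\ev_X,\qquad
  (\id_{X^{**}}\otimes g)s_X=s_X(g\otimes\id_X)\quad(g\in\End(X^*)).
\end{equation}
Since $\overline{\M}$ is non-degenerate, so is the pairing
$\overline{\omega}\colon L\otimes L\to\one$ given by
\[
  \overline{\omega}(i_X\otimes i_Y)
  =(\ev_X\otimes\ev_Y)(\id_{X^*}\otimes m_{X,Y^*}^{-1}\otimes\id_Y).
\]
Since $\M$ is unimodular, $L$ has a non-zero two-sided integral
$\Lambda\colon\one\to L$ \cite[Section 6]{Shi17a}. Thus
\begin{equation}\label{eq:integral}
  \nabla(\id_L\otimes\Lambda)=\Lambda\varepsilon=\nabla(\Lambda\otimes\id_L).
\end{equation}
We also have $S\Lambda=\Lambda$; see Lemma~\ref{lem:antipode}.

\begin{definition}
For $f\in\End(\id_\M)$, let $\widehat f\colon L\to\one$ be the morphism with
$\widehat f\,i_X=\ev_X(\id_{X^*}\otimes f_X)$. The \emph{Gauss sum} of $f$ is
the scalar $\gamma(f)=\widehat f\circ\Lambda$.
\end{definition}

For a fusion category, $\gamma(f)$ is a fixed non-zero multiple of
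$\sum_X|X|^2f_X$. Here $X$ runs over the simple objects and $|X|^2$ is the
squared norm of \cite{ENO05}.

\subsection{Symmetry and non-vanishing}

Let $a$ be an invertible object. For $f\in\End(\id_\M)$ we define
$f^a\in\End(\id_\M)$ by $f_{X\otimes a}=f^a_X\otimes\id_a$.

\begin{lemma}\label{lem:symmetry}
We have $\gamma(f^!)=\gamma(f)=\gamma(f^a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:s},
\[
  \widehat f\,S\,i_X=\ev_{X^*}(\id\otimes f_{X^*})s_X
  =\ev_X(f_{X^*}\otimes\id_X)=\ev_X(\id_{X^*}\otimes f^!_X).
\]
Hence $\gamma(f^!)=\widehat f S\Lambda=\gamma(f)$.

Next put $g=i_a\circ\ev_a^{-1}\colon\one\to L$, so that $\varepsilon g=1$. The
naturality of the braiding gives
$\widehat f\,\nabla(i_X\otimes i_a)=(\widehat{f^a}\,i_X)\otimes\ev_a$. In other
words, $\widehat{f^a}=\widehat f\,\nabla(\id_L\otimes g)$. Composing with
$\Lambda$ and using \eqref{eq:integral}, we obtain $\gamma(f^a)=\gamma(f)$.
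\end{proof}

The next lemma is the familiar handle slide argument (cf.\ \cite{KL01}). We
write it out because we need it for balancings that are not known to be ribbon.

\begin{lemma}\label{lem:nonzero}
If $\theta$ is a balancing of $\M$, then $\gamma(\theta)\ne0$.
\end{lemma}

\begin{proof}
Let $t$ be the automorphism of $L$ with $t\,i_X=i_X(\id_{X^*}\otimes\theta_X)$.
By naturality,
$\ev_{X\otimes Y}=(\ev_X\otimes\ev_Y)(\sigma_{X^*\otimes X,Y^*}^{-1}\otimes\id_Y)$.
Together with the balancing equation, this gives
\[
  \widehat\theta\,\nabla(i_X\otimes i_Y)
  =(\ev_X\otimes\ev_Y)(\id_{X^*}\otimes b)
   (\id_{X^*}\otimes\theta_X\otimes\id_{Y^*}\otimes\theta_Y),
\]
where
\[
  b=(\sigma_{X,Y^*}^{-1}\otimes\id_Y)(\id_{Y^*}\otimes m_{X,Y})
    (\sigma_{X,Y^*}\otimes\id_Y).
\]
By \eqref{eq:hex}, $b=(m_{X,Y^*}^{-1}\otimes\id_Y)\,m_{X,Y^*\otimes Y}$.
Therefore
\[
  \widehat\theta\,\nabla(i_X\otimes\id_L)
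  =\overline{\omega}(i_X\otimes\id_L)(\id_{X^*}\otimes m_{X,L})
   (\id_{X^*}\otimes\theta_X\otimes t).
\]
We insert $\Lambda$ in the last factor. The double braiding disappears, because
the source of $t\Lambda$ is $\one$. By \eqref{eq:integral}, we obtain
\[
  \gamma(\theta)\,\varepsilon=\overline{\omega}(t\otimes t\Lambda).
\]
The right-hand side is non-zero, since $\overline{\omega}$ is non-degenerate,
$t$ is invertible and $\Lambda\neq0$.
\end{proof}

\section{Modular representatives of Witt classes}
\label{sec:main}

\subsection{The main result}

Let $\B$ be a non-degenerate braided finite tensor category. Let
$\M=\M_0\oplus\M_1$ be as in Subsection~\ref{subsec:gauged}, and let $\theta$ be
the ribbon structure of $\M_0=\tB$ given by Lemma~\ref{lem:tilde}.

\begin{theorem}\label{thm:main}
The ribbon structure $\theta$ has exactly two extensions to a ribbon structure
of $\M$. Consequently, every non-degenerate braided finite tensor category $\B$
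is Witt equivalent to a modular tensor category of Frobenius--Perron dimension
$4\,\FPdim(\B)$. If $\B$ is a fusion category, then its class in $\W$ contains a
modular fusion category.
\end{theorem}

We first extend $\theta$ as a balancing. In Subsection~\ref{subsec:proof} we show
that the extension is automatically ribbon.

\subsection{Extending the balancing}

\begin{lemma}\label{lem:eta}
There are $p\in\{0,1\}$ and automorphisms $\eta_Y$ in $\D$ of the objects
$Y\in\M_1$, all of parity $p$ and natural with respect to the morphisms of
$\M_1$, such that
\begin{align}
  \eta_{X\otimes Y}&=(\theta_X\otimes\eta_Y)\,m_{X,Y},\label{eq:eta1}\\
  \eta_{Y\otimes X}&=(\eta_Y\otimes\theta_X)\,m_{Y,X}\label{eq:eta2}
\end{align}
for all $X\in\M_0$ and $Y\in\M_1$.
\end{lemma}

\begin{proof}
For $X\in\M_0$ and $Y\in\M_1$, put $\varphi_{X,Y}=(\theta_X\otimes\id_Y)m_{X,Y}$.
The balancing equation in $\M_0$ and \eqref{eq:full} give
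\[
  \varphi_{X\otimes X',Y}=(\id_X\otimes\varphi_{X',Y})\,\varphi_{X,X'\otimes Y}.
\]
So $\varphi$ is a structure of a left $\M_0$-module functor on the identity
functor of $\M_1$. By Lemma~\ref{lem:module}, there are $a\in\M_0$ and a natural
isomorphism $\eta_Y\colon Y\to Y\otimes a$ in $\M_1$ satisfying
\eqref{eq:eta1}. In particular, $\FPdim(a)=1$.

We determine $a$. The naturality of $\eta$ with respect to $m_{X,Y}$ reads
\[
  (m_{X,Y}\otimes\id_a)\,\eta_{X\otimes Y}=\eta_{X\otimes Y}\,m_{X,Y}.
\]
By \eqref{eq:eta1} and the naturality of $m$, the right-hand side equals
$m_{X,Y\otimes a}\,\eta_{X\otimes Y}$. Hence
$m_{X,Y\otimes a}=m_{X,Y}\otimes\id_a$. Taking $Y\ne0$ and using \eqref{eq:hex},
we see that $m_{X,a}$ is the identity for all $X\in\M_0$. By
Lemma~\ref{lem:tilde}, we may assume that $a=e^{\otimes p}$ with $p\in\{0,1\}$.
Then $\eta_Y$ is an automorphism of $Y$ in $\D$ of parity $p$.

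Finally, the naturality of $\eta$, equation \eqref{eq:eta1}, and
\eqref{eq:parity} with $i=0$ give
\[
  \eta_{Y\otimes X}\,\sigma_{X,Y}
  =\sigma_{X,Y}(\theta_X\otimes\eta_Y)\,m_{X,Y}
  =(\eta_Y\otimes\theta_X)\,m_{Y,X}\,\sigma_{X,Y}.
\]
This proves \eqref{eq:eta2}.
\end{proof}

The parity $p$ is the first of the two signs mentioned in the introduction.

\begin{lemma}\label{lem:balancing}
We have $p=0$, and $\theta$ extends to a balancing of $\M$.
\end{lemma}

\begin{proof}
Let $X$, $Y$, $Z$ be non-zero objects of $\M_1$. Since $X\otimes Y\in\M_0$, we
can define
\[
  \rho_{X,Y}=\theta_{X\otimes Y}\,m_{X,Y}^{-1}.
\]
We compute $\eta_{X\otimes Y\otimes Z}$ by \eqref{eq:eta1} for the pair
$(X\otimes Y,Z)$, and by \eqref{eq:eta2} for the pair $(X,Y\otimes Z)$. This
gives
\[
  (\rho_{X,Y}\otimes\eta_Z)(m_{X,Y}\otimes\id_Z)\,m_{X\otimes Y,Z}
  =(\eta_X\otimes\rho_{Y,Z})(\id_X\otimes m_{Y,Z})\,m_{X,Y\otimes Z}.
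\]
By \eqref{eq:full}, we have $\rho_{X,Y}\otimes\eta_Z=\eta_X\otimes\rho_{Y,Z}$.
So the automorphisms $\psi_{X,Y}=\rho_{X,Y}(\eta_X\otimes\eta_Y)^{-1}$ satisfy
\begin{equation}\label{eq:psi}
  \psi_{X,Y}\otimes\id_Z=\id_X\otimes\psi_{Y,Z}.
\end{equation}
We apply Lemma~\ref{lem:cancel} in $\D$. It shows that each $\psi_{X,Y}$ has
both the form $\id_X\otimes h$ and the form $h'\otimes\id_Y$. By the last
sentence of that lemma, $\psi_{X,Y}$ is a scalar. By \eqref{eq:psi}, the scalars
$\psi_{X,Y}$, $\psi_{Y,X'}$ and $\psi_{X',Y'}$ agree for all non-zero
$X',Y'\in\M_1$. Thus there is $\lambda\in\Bbbk^\times$ such that
\begin{equation}\label{eq:rho}
  \rho_{X,Y}=\lambda\,\eta_X\otimes\eta_Y\qquad(X,Y\in\M_1).
\end{equation}

The braiding $\sigma_{X,Y}$ is a morphism of $\M_0$, so it commutes with
$\theta$. It also satisfies $\sigma_{X,Y}m_{X,Y}=m_{Y,X}\sigma_{X,Y}$. Hence
$\sigma_{X,Y}\rho_{X,Y}=\rho_{Y,X}\sigma_{X,Y}$. On the other hand,
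\eqref{eq:rho} and \eqref{eq:parity} with $i=1$ give
$\sigma_{X,Y}\rho_{X,Y}=(-1)^p\rho_{Y,X}\sigma_{X,Y}$. Therefore $p=0$, and
$\eta$ is a natural automorphism of the identity functor of $\M_1$.

Choose a square root of $\lambda$, put $\theta_Y=\sqrt{\lambda}\,\eta_Y$ for
$Y\in\M_1$, and extend $\theta$ additively to $\M$. The balancing equation holds
for pairs of objects of different degrees by \eqref{eq:eta1} and
\eqref{eq:eta2}. It holds for pairs of objects of $\M_1$ by \eqref{eq:rho}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Let $\pi$ be the monoidal automorphism of $\id_\M$ that equals $(-1)^i$ on
$\M_i$. We claim that $\id$ and $\pi$ are the only monoidal automorphisms of
$\id_\M$ that are trivial on $\M_0$. Indeed, such an automorphism $\nu$ satisfies
$\nu_X\otimes\id_Y=\id_X\otimes\nu_Y^{-1}$ for $X,Y\in\M_1$. By
Lemma~\ref{lem:cancel}, it acts on $\M_1$ by a single scalar, which is its own
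inverse.

Let $\theta$ be the balancing of Lemma~\ref{lem:balancing}. The quotient of two
balancings is a monoidal automorphism of $\id_\M$. So the only balancings of
$\M$ that agree with $\theta$ on $\M_0$ are $\theta$ and $\pi\theta$. Since
$\M_0$ is ribbon, $\theta^!$ is one of these two. This alternative is the second
sign.

Suppose that $\theta^!=\pi\theta$. The balancing equation, \eqref{eq:e} and
$\theta_e=-\id_e$ give $\theta^e=-\pi\theta$, so $\theta^e=-\theta^!$. By
Lemma~\ref{lem:symmetry},
\[
  \gamma(\theta)=\gamma(\theta^e)=-\gamma(\theta^!)=-\gamma(\theta).
\]
This contradicts Lemma~\ref{lem:nonzero}. Hence $\theta^!=\theta$. Since
$\pi^!=\pi$, both $\theta$ and $\pi\theta$ are ribbon structures.

The remaining assertions follow from Lemma~\ref{lem:witt}. If $\B$ is a fusion
category, then so are $\D$, $\M$ and $\M_A$, and the Witt equivalence holds in
$\W$. \qed

\begin{remark}
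One cannot in general dispense with the gauging, because the Drinfeld double of a
Taft algebra of even dimension has no ribbon element \cite{KR93}. The last step
of the proof compares $\theta$ with the duality $X\mapsto X^*\otimes e$.
Dualities of this kind are studied by Boyarchenko and Drinfeld \cite{BD13}.
\end{remark}

\subsection{The Witt group of modular fusion categories}

From now on $\Bbbk=\mathbb{C}$, and $\M$ denotes an arbitrary modular fusion
category. The dimensions $d_X$ of its simple objects are non-zero real numbers.
We put
\[
  \dim(\M)=\sum_Xd_X^2,\qquad \tau(\M)=\sum_Xd_X^2\theta_X,\qquad
  \xi(\M)=\frac{\tau(\M)}{\sqrt{\dim(\M)}},
\]
where the square root is positive. The \emph{multiplicative central charge}
$\xi(\M)$ is a root of unity, and it is multiplicative under $\boxtimes$. It
equals $1$ for the center of a spherical fusion category
\cite[Theorem 1.2]{Mug03}.

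Two modular fusion categories define the same element of $\Wmod$ if they become
ribbon equivalent after multiplication by centers of spherical fusion
categories. Thus $\xi$ is a homomorphism on $\Wmod$.

We use the following facts about a connected \'etale algebra $A\in\M$. Recall
that $A$ is \emph{Lagrangian} if $\FPdim(A)^2=\FPdim(\M)$.
\begin{enumerate}
\item[(E1)] The class of $\M$ in $\W$ is trivial if and only if $\M$ contains a
  Lagrangian algebra $A$. In that case the free module functor lifts to a
  braided equivalence $\M\to\Z(\M_A)$ \cite[Sections 4 and 5]{DMNO13}.
\item[(E2)] Connected \'etale algebras in $\M_A^\loc$ are the same as connected
  \'etale algebras in $\M$ containing $A$, and Lagrangian algebras correspond to
  Lagrangian algebras. The pairing $A\otimes A\to A\to\one$ is non-degenerate
  \cite[Section 3]{DMNO13}.
\item[(E3)] Suppose that $\theta_A=\id_A$. Then $\M_A$ is spherical, and the
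  dimension of a module $V$ is $d_V/d_A$. Moreover $\M_A^\loc$ is modular with
  the twist of $\M$, and $\tau(\M_A^\loc)=\tau(\M)/d_A$ and
  $\dim(\M_A^\loc)=\dim(\M)/d_A^2$
  \cite[Theorems 1.17, 1.18 and 4.5]{KO02}.
\end{enumerate}
In the situation of (E3), adjunction gives
$\sum_Xd_X[X\otimes A]=\sum_Vd_V[V]$ in the complexified Grothendieck group of
$\M_A$. Here $X$ runs over the simple objects of $\M$ and $V$ over the simple
modules. Taking dimensions, we obtain $\dim(\M)=d_A\dim(\M_A)$. So $d_A>0$, and
\begin{equation}\label{eq:xi-loc}
  \xi(\M_A^\loc)=\xi(\M).
\end{equation}

We call a modular category $\N$ \emph{basic} if its simple objects $\one$, $b$,
$x$, $xb$ form the group $\Ztwo\times\Ztwo$, with $\sigma_{b,b}=1$ and
$\theta_b=-1$. Here and below, braidings between invertible objects are regarded
as scalars. Non-degeneracy forces $m_{x,b}=-1$. Each simple object $y$ has
$d_y=\pm1$ and $\theta_y=d_y\sigma_{y,y}$, so that $m_{y,y}=\theta_y^2$ and
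$\theta_y^4=\theta_{y\otimes y}=1$. It follows that
\begin{equation}\label{eq:basic}
  \theta_{xb}=\theta_x,\qquad \sigma_{xb,xb}=-\sigma_{x,x},\qquad
  \xi(\N)=\theta_x,\qquad \xi(\N)^4=1 .
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $A\in\M$ be a Lagrangian algebra with $\theta_A\ne\id_A$. Then the fixed part
$A_0$ of $\theta_A$ is a connected \'etale algebra, and $\M_{A_0}^\loc$ is basic.
\end{lemma}

\begin{proof}
Since $A$ is commutative, $\theta_A$ is an algebra automorphism. So it preserves
the non-degenerate pairing of $A$. It is also self-adjoint for this pairing,
because $\theta^!=\theta$. Hence $\theta_A^2=\id_A$, and the eigenspaces of
$\theta_A$ form an algebra grading $A=A_0\oplus A_1$ with $A_1\ne0$.

Let $\mu$ be the multiplication of $A$. By separability there is
$r\colon\one\to A\otimes A$ such that $\mu r$ is the unit of $A$ and
\begin{equation}\label{eq:sep}
  (\mu\otimes\id_A)(\id_A\otimes r)=(\id_A\otimes\mu)(r\otimes\id_A).
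\end{equation}
After averaging over $\theta_A\otimes\theta_A$, we have $r=r_0+r_1$ with
$r_i\colon\one\to A_i\otimes A_i$. As $A$ is connected, $\mu r_i$ is a scalar
$z_i$ times the unit, and $z_0+z_1=1$. The component $A_1\to A_1\otimes A_0$ of
\eqref{eq:sep}, followed by $\mu$, gives $z_0=z_1$. The component
$A_0\to A_0\otimes A_0$ then shows that $2r_0$ is a separability element of
$A_0$. So $A_0$ is connected \'etale, and its twist is trivial.

By (E2), $A$ is a Lagrangian algebra in $\N=\M_{A_0}^\loc$. It has the form
$\one\oplus b$, where $b=A_1$ and $\theta_b=-\id_b$. Its multiplication restricts
to a non-degenerate pairing $\beta\colon b\otimes b\to\one$; let $\beta'$ be the
inverse copairing. Associativity says that $\beta\otimes\id_b=\id_b\otimes\beta$.
Hence
\[
  \id_{b\otimes b}
  =(\id_b\otimes\beta\otimes\id_b)(\id_{b\otimes b}\otimes\beta')
  =(\beta\otimes\id_{b\otimes b})(\id_{b\otimes b}\otimes\beta')=\beta'\beta .
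\]
So $b\otimes b\cong\one$, and commutativity gives $\sigma_{b,b}=1$. By (E1),
$\N$ is the center of a fusion category of Frobenius--Perron dimension $2$, that
is, of $\mathrm{Vec}_{\Ztwo}^{\omega}$ for some $3$-cocycle $\omega$. For either
class of $\omega$, this center is pointed with group $\Ztwo\times\Ztwo$.
\end{proof}

\begin{theorem}\label{thm:centers}
Let $\M$ be a modular fusion category whose class in $\W$ is trivial. Then
$\xi(\M)^4=1$. Moreover, $\M$ is ribbon equivalent to the center of a spherical
fusion category if and only if $\xi(\M)=1$.
\end{theorem}

\begin{proof}
Suppose first that $\M$ has a Lagrangian algebra $A$ with trivial twist. Then
$\M_A$ is spherical, and the braided equivalence $\M\to\Z(\M_A)$ preserves
dimensions by (E3). A pivotal structure on a fusion category is determined by
the dimensions of the simple objects. So this equivalence is ribbon, and
$\xi(\M)=1$.

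Suppose next that no such algebra exists. By (E1) and Lemma~\ref{lem:reduce},
there is a connected \'etale algebra $A_0$ with trivial twist such that
$\N=\M_{A_0}^\loc$ is basic. By \eqref{eq:xi-loc} and \eqref{eq:basic},
$\xi(\M)=\theta_x$ is a fourth root of unity. It remains to show that
$\xi(\M)\ne1$, since this also prevents $\M$ from being the center of a
spherical category.

If $\xi(\M)=1$, then $\theta_x=\theta_{xb}=1$ and
$\sigma_{x,x}=-\sigma_{xb,xb}=\pm1$. So some $y\in\{x,xb\}$ has
$\sigma_{y,y}=\theta_y=1$. Then $\one\oplus y$ is a Lagrangian algebra in $\N$
with trivial twist. By (E2) and (E3), it is also such an algebra in $\M$,
contrary to our assumption.
\end{proof}

\begin{theorem}\label{thm:exact}
There is an exact sequence of abelian groups
\[
  1\longrightarrow\{\pm1,\pm\sqrt{-1}\}\longrightarrow\Wmod
  \longrightarrow\W\longrightarrow1,
\]
in which the first map is inverse to the restriction of $\xi$ to the kernel of
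\eqref{eq:forget}.
\end{theorem}

\begin{proof}
The homomorphism \eqref{eq:forget} is surjective by Theorem~\ref{thm:main}. By
Theorem~\ref{thm:centers}, $\xi$ embeds its kernel into the group of fourth
roots of unity. For non-trivial $\omega$, the center of
$\mathrm{Vec}_{\Ztwo}^{\omega}$ has generators $b$ and $x$ with $\sigma_{b,b}=1$
and $\sigma_{x,x}=\sqrt{-1}$. We give it the spherical structure with $d_b=-1$
and $d_x=1$. The result is a basic category which lies in the kernel and has
$\xi=\sqrt{-1}$.
\end{proof}

\subsection{Applications to central charges}

In \cite[Lemma 5.27]{DMNO13}, $\xi$ is shown to be a Witt invariant of
pseudo-unitary categories with their positive spherical structures. By
Theorem~\ref{thm:exact}, $\xi$ itself does not descend from $\Wmod$ to $\W$. A
corrected version of it does.

The characters of the Grothendieck ring of $\M$ are the maps
$X\mapsto\mathrm{tr}(m_{X,Y})/d_Y$, one for each simple object $Y$. Let $o$ be
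the simple object whose character is $\FPdim$, and put
\[
  \xi_\eff(\M)=\mathrm{sign}(d_o)\,\theta_o^{-3}\,\xi(\M).
\]
This definition imitates the effective central charge $c-24h_{\min}$ of
conformal field theory; see \cite{Gan03}.

\begin{corollary}\label{cor:charge}
The invariants $\xi^4$ and $\xi_\eff$ define homomorphisms from $\W$ to the group
of roots of unity. The second one extends the central charge of pseudo-unitary
classes. An element of $\Wmod$ is determined by its image in $\W$ together with
$\xi$, and $\xi$ can be any fourth root of the value of the first homomorphism.
\end{corollary}

\begin{proof}
The assertions about $\xi^4$ and $\Wmod$ restate Theorem~\ref{thm:exact}. The
number $\xi_\eff$ is a root of unity and is multiplicative under $\boxtimes$. If
all dimensions are positive, then $o=\one$ and $\xi_\eff=\xi$.

Let $\M=\Z(\C)$ with $\C$ spherical. By \cite[Theorem 2.13]{Ost15}, $o$ is a
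summand of the canonical Lagrangian algebra, and $d_o=\dim(\C)/\FPdim(\C)>0$.
That algebra has trivial twist, so $\xi_\eff(\M)=1$. Thus $\xi_\eff$ is a
homomorphism on $\Wmod$.

The kernel of \eqref{eq:forget} is generated by a basic category $\N$. In $\N$,
the object $o$ is characterized by the equations $d_y\,m_{y,o}=1$ for all simple
$y$. Since $d_b=-1$, we have $o\in\{x,xb\}$, and so $\theta_o=\xi(\N)$ by
\eqref{eq:basic}. Taking $y=o$, we get $d_o=m_{o,o}=\xi(\N)^2$. Hence
$\xi_\eff(\N)=\xi(\N)^{2-3+1}=1$. By Theorem~\ref{thm:exact}, $\xi_\eff$
descends to a homomorphism defined on all of $\W$.
\end{proof}

\appendix
\section{Remarks on the integral of the coend}
\label{sec:appendix}

We use the notation of Section~\ref{sec:gauss}, and write $\Delta$ and $1_L$ for
the comultiplication and the unit of $L$. The following fact is well known for
modular tensor categories \cite{KL01}. We check that it needs no ribbon
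structure.

\begin{lemma}\label{lem:antipode}
The two-sided integral satisfies $S\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
The object of integrals of $L$ is $\one$. So by \cite{BKLT00} there is a
cointegral $\phi\colon L\to\one$ with $(\id_L\otimes\phi)\Delta=1_L\phi$ and
$\phi\Lambda=1$. Consider
\[
  P=(\nabla\otimes\id_L)(S\otimes\Delta\nabla)(\Delta\Lambda\otimes\Lambda)
  \colon\one\to L\otimes L .
\]
Since the second copy of $\Lambda$ is a left integral,
$P=(\nabla\otimes\id_L)(S\Lambda\otimes\Delta\Lambda)$. Hence
$(\id_L\otimes\phi)P=S\Lambda$.

On the other hand, the multiplicativity of $\Delta$ and the antipode axiom give
\[
  P=(\id_L\otimes\nabla)(\sigma_{L,L}\otimes\id_L)(\Lambda\otimes\Delta\Lambda)
   =(\id_L\otimes\nabla)(\id_L\otimes\Lambda\otimes\id_L)\Delta\Lambda .
\]
Since $\Lambda$ is a right integral, $P=\Lambda\otimes\Lambda$. Hence
$(\id_L\otimes\phi)P=\Lambda$.
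\end{proof}

\end{document}
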